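\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Tr}{Tr}

\title{Slow Walks for All Linear Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a linear recurrence with non-negative integer coefficients. A \emph{slow walk} to $n$ is a positive integer solution that reaches $n$ as late as possible. Chung, Graham and Spiro described these walks for the Fibonacci recurrence and asked what happens for other recurrences. Answers were known in order two and for some recurrences of order three. For every recurrence of every order, we determine up to a factor $e^{o(k)}$ how many $n\le N$ can be reached at step $k$. The answer is a minimum over partitions of the characteristic roots. It yields the typical length of a slow walk, the typical number of slow walks, and the accuracy with which the next step can be predicted. We also give recurrences of every order for which the number of slow walks is bounded, and we show that the general boundedness question contains the problem of bounded partial quotients for every cubic irrational.
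\end{abstract}

\section{Introduction}
Fix $r\ge2$ and non-negative integers $\al_0,\ldots,\al_{r-1}$ with $\al_0\ge1$ and $\sum\al_i\ge2$. For a tuple $a=(a_1,\ldots,a_r)$, let $w_k=w_k(a)$ be the sequence that starts with $a_1,\ldots,a_r$ and satisfies
\[
w_{k+r}=\al_{r-1}w_{k+r-1}+\cdots+\al_1w_{k+1}+\al_0w_k .
\]
We call this sequence a \emph{walk} if the $a_i$ are positive integers. Let $s(n)$ be the largest $k$ such that some walk has $w_k=n$. A walk with $w_{s(n)}=n$ is \emph{$n$-slow}, its starting tuple is \emph{$n$-good}, and $p(n)$ denotes the number of $n$-good tuples.

For example, take the tribonacci recurrence $w_{k+3}=w_{k+2}+w_{k+1}+w_k$. Then $s(13)=6$ and $p(13)=2$, the slow walks being $3,1,1,5,7,13$ and $1,1,2,4,7,13$.

The Fibonacci case was studied by Cohn \cite{Co}, by Jones and Kiss \cite{JK}, and by Chung, Graham and Spiro \cite{CGS}; see \cite{Al,MZ} for recent refinements. Stanley, who had magic tricks in mind, conjectured that most $n$ have a slow Fibonacci walk whose next term is the integer closest to $\phi n$, where $\phi$ is the golden ratio. Chung, Graham and Spiro disproved this, and they asked what can be said about slow walks for an arbitrary recurrence. Spiro \cite{Sp} treated $r=2$. Pebody \cite{Pe} proved that $p(n)$ is bounded for large $n$ when $r=3$, $\al_0=1$ and two of the characteristic roots are non-real. He also found a cubic recurrence for which $p(n)$ is unbounded, and asked which cubic recurrences are of which kind. We know of no earlier results for $r\ge4$.

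Our results are stated in terms of the roots $\lam_1,\ldots,\lam_r$ of
\[
P(x)=x^r-\al_{r-1}x^{r-1}-\cdots-\al_0 .
\]
We list them with multiplicity so that $|\lam_1|\ge\cdots\ge|\lam_r|$ and $\lam=\lam_1>1$ is the positive root. Let $H(z)=\prod_v\max_i|z_i|_v$ be the absolute Weil height of a nonzero algebraic vector $z$. Here $v$ runs over the places of a number field containing the $z_i$, and $|\cdot|_v$ is normalized so that the product formula holds and $H$ does not depend on the field. For nonempty $I\subseteq[r]=\{1,\ldots,r\}$, put
\[
H_I=H\big((\lam_i)_{i\in I}\big).
\]
Thus $1\le H_I\le\lam$, and $H_I=1$ when $|I|=1$. The following counting theorem holds with no further assumption on the recurrence.

\begin{thm}\label{T-Count}
As $k\to\infty$ we have, uniformly for $N\ge w_k(1,\ldots,1)$,
\[
|\{n\le N:s(n)\ge k\}|=e^{o(k)}\,\min_{\Pi}\ \prod_{I\in\Pi}\frac{N H_I^k}{\lam^k},
\]
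where $\Pi$ ranges over all partitions of $[r]$.
\end{thm}

The partition into singletons contributes $(N/\lam^k)^r$, which is the obvious bound obtained by counting starting tuples. If the $\al_i$ are coprime, the partition with one block contributes the equally obvious bound $N$. The other partitions measure arithmetic coincidences between different walks, and the theorem says that they account for all of them.

Call the recurrence \emph{admissible} if $\gcd(\al_0,\ldots,\al_{r-1})=1$ and $P$ is not a polynomial in $x^d$ for any $d>1$. This excludes two degenerate situations. If a prime $q$ divides every $\al_i$, then $q^{\lfloor (k-1)/r\rfloor}$ divides $w_k$, so $s(n)$ is rarely large. If $P$ is a polynomial in $x^d$, then a walk consists of $d$ interleaved walks of lower order. For an admissible recurrence we have $|\lam_2|<\lam$, and we define
\begin{equation}\label{E-Theta}
\Theta=\max_{|\Pi|\ge2}\Big(\prod_{I\in\Pi}\frac{\lam}{H_I}\Big)^{1/(|\Pi|-1)},\qquad
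\sigma=\frac{\log\lam}{\log\Theta},\qquad \kappa=r-1-r\sigma .
\end{equation}
Since $\lam^{r/(r-1)}\le\Theta\le\lam^2$, we have $\frac12\le\sigma\le1-\frac1r$ and $\kappa\ge0$. Below, ``almost all $n$'' means all $n$ in a set of natural density one.

\begin{thm}\label{T-Den}
For every admissible recurrence there are a constant $\rho>1$ and a function $t(N)=(\sigma+o(1))\log_\lam N$ with the following properties.
\begin{itemize}
\item Every large $n$ has $s(n)\ge t(n)$ and $p(n)\le n^{\kappa+o(1)}$.
\item Uniformly in $j\ge1$, all but $O(\rho^{-j}N)$ integers $n\le N$ satisfy $|s(n)-t(N)|\le j$.
\item Almost all $n$ have $s(n)=(\sigma+o(1))\log_\lam n$ and $p(n)=n^{\kappa+o(1)}$.
\end{itemize}
\end{thm}

We call an admissible recurrence \emph{balanced} if $\kappa=0$. This is the generic situation.

\begin{cor}\label{C-Prim}
If the recurrence is admissible and $P$ is irreducible with primitive Galois group, then the recurrence is balanced. Thus $p(n)=n^{o(1)}$, and almost all $n$ have
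\[
s(n)=\Big(1-\frac1r+o(1)\Big)\log_\lam n .
\]
\end{cor}

This applies to all irreducible admissible recurrences of prime order. It also applies to the $r$-bonacci recurrence, whose Galois group is the symmetric group (see \cite{Ma} for even $r$ and the preprint \cite{Ga} in general). Here are three unbalanced examples. The first is Pebody's, and the last shows that irreducibility alone is not enough.
\[
\begin{array}{l|c|c|c}
P&\Theta&\sigma&\kappa\\ \hline
x^3-x^2-x-2&4&1/2&1/2\\
x^5-x^4-1&\lam^{4/3}&3/4&1/4\\
x^4-x^3-5x^2-3x-1&\phi^{3/2}\lam&0.604\ldots&0.580\ldots
\end{array}
\]

Spiro \cite{Sp} showed that the Fibonacci recurrence is almost always the slowest one of order two. We can identify its counterpart in each order.

\begin{cor}\label{C-Slowest}
Fix $r$. For almost all $n$, the recurrence $w_{k+r}=w_{k+1}+w_k$ has a larger value of $s(n)$ than every other admissible recurrence of order $r$.
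\end{cor}

We next ask how well a magician who hears only $n$ can guess the following term. Let $E(n)$ be the maximum of $|w_{s(n)+1}-\lam n|$ over all $n$-slow walks, and put
\[
\eta=1-\sigma\log_\lam\big(\lam/|\lam_2|\big).
\]

\begin{thm}\label{T-Next}
Let the recurrence be admissible.
\begin{itemize}
\item We have $E(n)\le n^{\eta+o(1)}$, with equality for almost all $n$. If the recurrence is balanced, then for almost all $n$ every $n$-slow walk has $|w_{s(n)+1}-\lam n|=n^{\eta+o(1)}$.
\item Suppose that $\al_0=1$ and that either $r=2$, or $r=3$ and $\lam_2$ is non-real. Then $\eta=0$ and $E(n)$ is bounded for large $n$. In every other case $\eta>0$.
\end{itemize}
\end{thm}

Say that $n$ has \emph{Stanley's property} if in some $n$-slow walk the next term is an integer closest to $\lam n$.

\begin{cor}\label{C-Stanley}
There is no balanced recurrence for which almost all $n$ have Stanley's property. If the recurrence is balanced and $\eta>0$, the integers with this property have density zero.
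\end{cor}

Following Pebody, we call an admissible recurrence \emph{congenial} if $p(n)$ is bounded for large $n$. By Theorem~\ref{T-Den}, a congenial recurrence must be balanced. Whether a balanced recurrence is congenial is a finer Diophantine question.

\begin{thm}\label{T-Cong}
Let the recurrence be admissible.
\begin{itemize}
\item If $P(x)=(x+1)Q(x)$, where $Q$ is the minimal polynomial of a Pisot or Salem number, then the recurrence is congenial.
\item Suppose that $P$ is an irreducible cubic and $\al_0\mid\al_1^2$. If $\lam_3$ is non-real, the recurrence is congenial. If $\lam_3$ is real, it is congenial if and only if the continued fraction of $\lam_3$ has bounded partial quotients.
\end{itemize}
\end{thm}

Taking $Q=x^{r-1}-x^{r-2}-\cdots-1$ gives a congenial recurrence of each order $r\ge3$, with $P=x^r-2x^{r-2}-\cdots-2x-1$. The two parts together cover every cubic with $\al_0=1$, since the reducible ones have the form $(x+1)(x^2-bx-1)$ with $b\ge1$.

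There is no real cubic irrational for which it is known whether the partial quotients are bounded; see \cite{DV} for a recent account. Every instance of this old problem is a question about slow walks.

\begin{thm}\label{T-Hard}
For every real cubic irrational $\theta$ there is an admissible recurrence which is congenial if and only if $\theta$ has bounded partial quotients. Its order is $3$ if $\theta$ is totally real, and $6$ otherwise.
\end{thm}

We prove Theorem~\ref{T-Count} in Section~\ref{S-Count}. Like Pebody, we work with the integer solutions that vanish at step $k$. The one deep input is the Subspace Theorem, in the form due to Faltings and W\"ustholz \cite{FW} and Evertse and Ferretti \cite{EF}. Section~\ref{S-Den} contains the proofs of Theorem~\ref{T-Den} and its corollaries. Section~\ref{S-Next} treats the next step of the walk, Section~\ref{S-Cong} treats congenial recurrences, and Section~\ref{S-Con} lists what remains open.

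\section{The Counting Theorem}\label{S-Count}
Implied constants depend only on the recurrence, and $\|\cdot\|$ is the maximum norm. We define $w_k(a)$ for all $k\in\Z$ and all complex $a$. Let $A$ be the companion matrix, so that $w_{k+1}(a)=w_k(Aa)$ and $|\det A|=\al_0$. Write $w_k(a)=f_k\cdot a$, where $f_k$ is the first row of $A^{k-1}$.

The matrix $A$ is non-negative and irreducible, so by the Perron--Frobenius theorem every nonzero entry of $f_k$ is $\asymp\lam^k$ for $k\ge1$. In particular,
\[
m_k:=w_k(1,\ldots,1)\asymp\lam^k .
\]
Let $S_k=\{n:s(n)\ge k\}$. Deleting the first term of a walk leaves a walk, so $S_k$ is exactly the set of values of $w_k$ on positive tuples.

Let $\Lambda_k=\{a\in\Z^r:w_k(a)=0\}$, let $\mu_1(k)\le\cdots\le\mu_{r-1}(k)$ be the successive minima of this lattice, and let $\nu_k(y)$ be the number of its points of norm at most $y$. We use two standard consequences of Minkowski's second theorem and the existence of reduced bases \cite{Ca}:
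\begin{equation}\label{E-Mink}
\prod_{i}\mu_i(k)\asymp\det\Lambda_k\asymp H(f_k),\qquad
\nu_k(y)\asymp\prod_i\max\Big\{1,\frac{y}{\mu_i(k)}\Big\}.
\end{equation}

We first express our count in terms of the minima.

\begin{lem}\label{L-Count}
If $N\ge m_k$ and $Y=N/\lam^k$, then
\[
|S_k\cap[N]|\asymp\min_{0\le d\le r-1}Y^{r-d}\mu_1(k)\cdots\mu_d(k).
\]
\end{lem}
\begin{proof}
For an integer $y\ge1$, let $W(y)$ be the number of values of $w_k$ on $[y]^r$. Each of these values is taken at most $\nu_k(y)$ times on $[y]^r$, and at least $\nu_k(y)$ times on $\{1-y,\ldots,2y\}^r$. Hence
\[
W(y)\asymp \frac{y^r}{\nu_k(y)}\asymp y\prod_i\min\{y,\mu_i(k)\}=\min_d\,y^{r-d}\mu_1(k)\cdots\mu_d(k).
\]
Clearly $|S_k\cap[N]|\ge W(\lfloor N/m_k\rfloor)$. Conversely, suppose that $a$ is positive and $w_k(a)\le N$. The $a_i$ with a nonzero coefficient in $f_k$ are $O(Y)$, and the others may be replaced by $1$. So $|S_k\cap[N]|\le W(y)$ for some integer $y\asymp Y$.
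\end{proof}

The hyperplane containing $\Lambda_k$ moves with $k$. We now replace it by the fixed hyperplane
\[
V=\{\xi\in\Qb^r:\xi_1+\cdots+\xi_r=0\},
\]
equipped with the moving height
\[
H^{(k)}(\xi)=H(\xi_1\lam_1^{-k},\ldots,\xi_r\lam_r^{-k}).
\]
The $i$th \emph{successive infimum} of a height on a vector space is the infimum of those $y$ for which the vectors of height at most $y$ span a space of dimension at least $i$.

\begin{lem}\label{L-Move}
For $k\ge2$, the $i$th successive infimum of $H^{(k)}$ on $V$ is within a factor $k^{O(1)}$ of $\mu_i(k)$.
\end{lem}
\begin{proof}
Let $\mu_i'$ be the successive infima of $H$ on $\{a\in\Qb^r:w_k(a)=0\}$. Integer vectors satisfy $H(a)\le\|a\|$, so $\mu_i'\le\mu_i(k)$. The exterior product of any basis of this hyperplane has height $H(f_k)$, and this is at most $(r-1)!$ times the product of the heights of the basis vectors. Thus $\prod\mu_i'\gg H(f_k)$, and \eqref{E-Mink} forces $\mu_i'\asymp\mu_i(k)$ for each $i$.

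Write $A=A_sA_u$, where $A_s$ and $A_u$ are commuting rational matrices, $A_s$ is semisimple and $A_u$ is unipotent. The eigenspace of $A_s$ for a root $z$ contains $(z,z^2,\ldots,z^r)$, on which $w_0=1$. It therefore has a basis of vectors on which $w_0=1$. Together these give a basis $b_1,\ldots,b_r$ of $\Qb^r$ with $A_sb_i=\lam_ib_i$ and $w_0(b_i)=1$.

Define a linear bijection $a\mapsto\xi$ by $A^ka=\sum\xi_ib_i$. Then
\[
w_k(a)=\sum_i\xi_i,\qquad A_u^ka=\sum_i\xi_i\lam_i^{-k}b_i .
\]
The first identity shows that our hyperplane is mapped onto $V$. The matrices $A_u^{\pm k}$ have bounded denominators and entries of size $O(k^{r-1})$, so they change heights by a factor $k^{O(1)}$. A fixed change of basis changes heights by a bounded factor. By the second identity, $H(a)$ and $H^{(k)}(\xi)$ therefore agree up to a factor $k^{O(1)}$.
\end{proof}

Here is the form of the Subspace Theorem that we need. Let $K$ be a number field. For each place $v$ of $K$, let $L_{1v},\ldots,L_{mv}$ be independent linear forms in $m$ variables over $K$, and let $c_{1v},\ldots,c_{mv}$ be real numbers. Assume that only finitely many different forms occur and that only finitely many $c_{iv}$ are nonzero. Consider the twisted height
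\begin{equation}\label{E-Twist}
\prod_v\max_i|L_{iv}(\xi)|_v\,e^{kc_{iv}} .
\end{equation}
It extends to $\Qb^m$: at a place $v'\mid v$ of an extension $K'$, one uses the same forms and multiplies $c_{iv}$ by $[K'_{v'}:K_v]/[K':K]$. For a subspace $U\subseteq\Qb^m$, put
\[
h(U)=\sum_v\max_B\sum_{i\in B}c_{iv},
\]
where $B$ ranges over the sets for which $(L_{iv})_{i\in B}$ restricts to a basis of the dual of $U$.

\begin{thm}[{\cite[Theorem 16.1]{EF}}]\label{T-EF}
Let $G$ be the largest convex function on $[0,m]$ with $G(\dim U)\le h(U)$ for all $U$. As $k\to\infty$, the product of the first $d$ successive infima of \eqref{E-Twist} on $\Qb^m$ is $e^{kG(d)+o(k)}$.
\end{thm}

In \cite{EF} the weights have the opposite sign, and they are normalized by a translation at each place and a common rescaling. These operations affect both sides in the same way. The case $m=1$ is trivial.

Evertse and Ferretti show that the exceptional subspace for the forms $\xi_1,\ldots,\xi_m,\sum\xi_i$ is defined by vanishing subsums. We need a statement of this kind in every dimension, and it is included in the next proof.

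\begin{prop}\label{P-Min}
Let $G$ be the largest convex function on $[0,r-1]$ such that $G(r-|\Pi|)\le\sum_{I\in\Pi}\log H_I$ for every partition $\Pi$ of $[r]$. Then
\[
\mu_1(k)\cdots\mu_d(k)=e^{kG(d)+o(k)}\qquad(0\le d\le r-1).
\]
\end{prop}
\begin{proof}
Let $K$ be the splitting field of $P$. For each place $v$, choose $j(v)$ with $|\lam_{j(v)}|_v$ maximal. We apply Theorem~\ref{T-EF} on $V$, with the forms $\xi_i$ and the weights $c_{iv}=-\log|\lam_i|_v$ for $i\ne j(v)$. The omitted coordinate is minus the sum of the others and has the smallest weight. So the resulting twisted height is within a factor $r$ of $H^{(k)}$.

In the definition of $h(U)$ we may allow $j(v)\in B$. Indeed, the other coordinates span the dual of $U$, so $j(v)$ can be exchanged for another index without decreasing the sum. Let $\bar e_1,\ldots,\bar e_r$ be the images of the standard basis vectors in $\Qb^r/U$. The coordinates in $B$ form a basis of the dual of $U$ exactly when the complement $J=[r]\setminus B$ indexes a basis $(\bar e_i)_{i\in J}$ of $\Qb^r/U$. By the product formula,
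\begin{equation}\label{E-h}
h(U)=\sum_v\max_J\sum_{i\in J}\log|\lam_i|_v,
\end{equation}
with $J$ ranging over these bases. By Lemma~\ref{L-Move}, it remains to prove that
\[
\min_{\dim U=d}h(U)=\min_{|\Pi|=r-d}\ \sum_{I\in\Pi}\log H_I .
\]

Given $\Pi$, let $U$ be defined by $\sum_{i\in I}\xi_i=0$ for all $I\in\Pi$. Then $\dim U=r-|\Pi|$, and the sets $J$ are those containing exactly one element of each block. Hence $h(U)=\sum_I\log H_I$.

Conversely, let $U\subseteq V$ have dimension $d$. No $\bar e_i$ is zero, because no standard basis vector lies in $V$. Choose an ordered basis from among the $\bar e_i$, let $F_\ell$ be the span of its first $\ell$ members, and put
\[
I_\ell=\{i:\bar e_i\in F_\ell\setminus F_{\ell-1}\}\qquad(1\le\ell\le r-d).
\]
These sets are nonempty and partition $[r]$. Every choice of one element from each of them indexes a basis, so \eqref{E-h} gives $h(U)\ge\sum_\ell\log H_{I_\ell}$.
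\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Count}]
Let $Y=N/\lam^k$. By Lemma~\ref{L-Count} and Proposition~\ref{P-Min},
\[
\log|S_k\cap[N]|=\min_d\big((r-d)\log Y+kG(d)\big)+o(k),
\]
with an error that is uniform in $Y$. The graph of $G$ is the lower boundary of the convex hull of the points $(r-|\Pi|,\sum_I\log H_I)$. An affine function has the same minimum on a finite set as on its convex hull, so the minimum above equals
\[
\min_\Pi\sum_{I\in\Pi}(\log Y+k\log H_I).\qedhere
\]
\end{proof}

\section{Densities}\label{S-Den}
From now on the recurrence is admissible. Then $A$ is a primitive matrix, so all entries of $f_k$ are $\asymp\lam^k$ once $k$ is large.

The entries of $f_k$ are the coefficients of $x^{k-1}$ modulo $P$. A prime dividing all of them would give $P\equiv x^r$ modulo that prime, so they are coprime. Thus \eqref{E-Mink} becomes
\begin{equation}\label{E-Prod}
\mu_1(k)\cdots\mu_{r-1}(k)\asymp\lam^k .
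\end{equation}
For the same reason some root is a unit at each finite place, and so $H_{[r]}=\lam$.

The threshold for membership in $S_k$ will be
\[
T_k=r\,m_k\,\mu_{r-1}(k).
\]
Part (b) below is a version of the relation between Frobenius numbers and covering radii, which goes back to Kannan \cite{Ka}.

\begin{lem}\label{L-T}
There is a constant $\rho>1$ such that the following hold.
\begin{itemize}
\item[(a)] $T_k=\Theta^{k+o(k)}$.
\item[(b)] Every $n\ge T_k$ lies in $S_k$, and $|S_k\cap[N]|\ll N^2/T_k$ for all $N$.
\item[(c)] $T_{k+1}\ll T_k$, and $T_{k+j}\gg\rho^jT_k$ for all $k\ge1$ and $j\ge0$.
\end{itemize}
\end{lem}
\begin{proof}
By Proposition~\ref{P-Min}, $k^{-1}\log\mu_{r-1}(k)$ tends to the last slope of $G$. Since $G(r-1)=\log\lam$, this slope is
\[
\max_{|\Pi|\ge2}\frac{\log\lam-\sum_{I\in\Pi}\log H_I}{|\Pi|-1}=\log\Theta-\log\lam .
\]
This proves (a).

For (b), the integer solutions of $w_k(a)=n$ form a coset of $\Lambda_k$. One of them lies within distance $\frac{r-1}2\mu_{r-1}(k)$ of the real solution $(n/m_k)(1,\ldots,1)$, and it is positive if $n\ge T_k$. The upper bound is trivial for $N<m_k$. Otherwise it follows from \eqref{E-Prod} and the term $d=r-2$ of Lemma~\ref{L-Count}.

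For (c), the integer matrix $\al_0A^{-1}$ maps $\Lambda_k$ injectively into $\Lambda_{k+1}$, which gives the first bound. For the second, fix $\beta$ with $|\lam_2|<\beta<\lam$ and let $u=(\lam,\ldots,\lam^r)$. Write $a\in\Lambda_{k+j}$ as $cu+a'$, with $a'$ in the sum of the other generalized eigenspaces of $A$. Then
\[
|c|\lam^{k+j}=|w_{k+j}(a')|\ll\beta^{k+j}\|a\|,
\]
and therefore $\|A^ja\|\ll\beta^j\|a\|$. As $A^j$ maps $\Lambda_{k+j}$ injectively into $\Lambda_k$, we get $\mu_{r-1}(k)\ll\beta^j\mu_{r-1}(k+j)$. So we may take $\rho=\lam/\beta$.
\end{proof}

For $N\ge T_1$, let $t(N)$ be the largest $k$ with $T_k\le N$, and put
\[
M(N)=N^{r-1}\lam^{-r\,t(N)} .
\]
By Lemma~\ref{L-T} we have $s(n)\ge t(n)$, as well as
\begin{equation}\label{E-t}
T_{t(N)}\asymp N,\qquad t(N)=(\sigma+o(1))\log_\lam N,\qquad M(N)=N^{\kappa+o(1)}.
\end{equation}

\begin{lem}\label{L-Typ}
There is a constant $C$ such that the following hold for large $n,N$ and all integers $j\ge1$.
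\begin{itemize}
\item[(a)] All but $O(\rho^{-j}N)$ integers $n\le N$ have $|s(n)-t(N)|\le j$.
\item[(b)] $p(n)\ll M(n)$.
\item[(c)] All but $O(j\rho^{-j}N)$ integers $n\le N$ have $p(n)\ge C^{-j}M(N)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $t=t(N)$. By Lemma~\ref{L-T}, the number of $n\le N$ with $s(n)>t+j$ is $\ll N^2/T_{t+j}\ll\rho^{-j}N$. If $s(n)<t-j$, then $n<T_{t-j}\ll\rho^{-j}N$. This proves (a).

For (b), let $k=t(n)$. The matrix $A^{s(n)-k}$ maps the $n$-good tuples injectively to positive solutions of $w_k(a)=n$. These lie in one coset of $\Lambda_k$ and have norm $\ll n/\lam^k\asymp\mu_{r-1}(k)$. By \eqref{E-Mink} and \eqref{E-Prod}, their number is $\ll\mu_{r-1}(k)^{r-1}/\lam^k\asymp M(n)$.

For (c), fix $k\ge1$ with $|k-t|\le j$ and let $y=\lfloor\rho^{-j}N/m_k\rfloor$. Call $n\in S_k$ exceptional if $n-ym_k\notin S_k$. There are no such $n$ if $y=0$. Otherwise each residue class modulo $ym_k$ contains at most one, because $S_k$ is closed under adding $m_k$. So at most $\rho^{-j}N$ integers are exceptional.

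Now suppose that $s(n)=k$ and $n$ is not exceptional. Then some $n$-good tuple has all entries greater than $y$, and adding any vector of $\Lambda_k$ of norm at most $y$ gives another $n$-good tuple. Hence
\[
p(n)\ge\nu_k(\rho^{-j}N/m_k)\gg(\rho^{-j}N/\lam^k)^{r-1}\lam^{-k}\ge(\rho^{r-1}\lam^r)^{-j}M(N).
\]
We finish by using (a) and summing the exceptions over the at most $2j+1$ values of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Den}]
The first two statements follow from \eqref{E-t} and Lemma~\ref{L-Typ}(a,b). For the third, apply Lemma~\ref{L-Typ}(a,c) with $j=\lfloor\sqrt{\log N}\rfloor$.
\end{proof}

To evaluate $\Theta$ we use symmetry. The uncrossing argument below is standard for submodular functions; see \cite{Na}.

\begin{lem}\label{L-Galois}
If the roots of $P$ are distinct, then the maximum in \eqref{E-Theta} is attained by a partition whose blocks are permuted by the Galois group of $P$.
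\end{lem}
\begin{proof}
Put $\psi(I)=c+\log H_I$, where $c$ is slightly less than $\log(\Theta/\lam)$, and call $\Pi$ optimal if it minimizes $\sum_{I\in\Pi}\psi(I)$. The partitions that do better than $\{[r]\}$ are precisely those attaining the maximum in \eqref{E-Theta}. So every optimal partition attains it.

By comparing maxima at each place, we see that
\[
\psi(I\cup J)+\psi(I\cap J)\le\psi(I)+\psi(J)\qquad\text{whenever }I\cap J\ne\emptyset .
\]
Let $\Pi$ be optimal with as few blocks as possible. Let $J$ be a block of any optimal partition, and let $I_1,\ldots,I_m$ be the blocks of $\Pi$ that meet $J$. Adding these to $J$ one at a time gives
\[
\psi(I_1\cup\cdots\cup I_m)+\sum_i\psi(I_i\cap J)\le\psi(J)+\sum_i\psi(I_i).
\]
Splitting $J$ cannot improve an optimal partition, so $\sum_i\psi(I_i\cap J)\ge\psi(J)$. Hence merging $I_1,\ldots,I_m$ keeps $\Pi$ optimal, which forces $m=1$.

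Thus every optimal partition refines $\Pi$. Heights are Galois invariant, so every conjugate of $\Pi$ is optimal with the same number of blocks, and it must equal $\Pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-Prim}]
A primitive group preserves only one partition with two or more blocks, namely the partition into singletons. By Lemma~\ref{L-Galois}, $\Theta=\lam^{r/(r-1)}$.
\end{proof}

We can also check the table in the introduction. Its first two polynomials are $(x-2)(x^2+x+1)$ and $(x^3-x-1)(x^2-x+1)$. In both cases the best invariant partition has the two roots of unity as one block, of height $1$, and the other roots as singletons. The third polynomial is
\[
(x^2-\phi x-\phi^3)(x^2+\phi^{-1}x+\phi^{-3}).
\]
Its two factors are conjugate and the second has non-real roots, so it is irreducible over $\Q$. The only invariant partition into pairs is $\{1,2\},\{3,4\}$. Since the roots are units, $H_{\{1,2\}}H_{\{3,4\}}=\lam|\lam_3|=\phi^{-3/2}\lam$. As $\lam=3.020\ldots$, we get $\Theta=\max\{\lam^{4/3},\phi^{3/2}\lam\}=\phi^{3/2}\lam$.

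\begin{proof}[Proof of Corollary~\ref{C-Slowest}]
Let $\lam_*$ be the positive root of $x^r-x-1$. This polynomial has symmetric Galois group \cite{Os}, so its constant is $\Theta_*=\lam_*^{r/(r-1)}$. Every other admissible recurrence of order $r$ has $\lam^r>\lam+1$, hence $\lam>\lam_*$ and $\Theta>\Theta_*$.

Every walk satisfies $w_k\ge\lam^{k-r}$ by induction, so $s(n)\le r+\log_\lam n$. For large $n$ this rules out all recurrences with $\lam\ge2\Theta_*$ at once. Since $\al_i\le\lam^r$, only finitely many remain, and Theorem~\ref{T-Den} applies to each of them.
\end{proof}

\section{The Next Step}\label{S-Next}
Let $g_k=f_{k+1}-\lam f_k$, so that $w_{k+1}(a)-\lam w_k(a)=g_k\cdot a$. This form vanishes on $(\lam,\ldots,\lam^r)$ and takes the value $(\lam_2-\lam)\lam_2^k$ on $(\lam_2,\ldots,\lam_2^r)$. Hence $\|g_k\|=|\lam_2|^ke^{o(k)}$, and $\|g_k\|\asymp|\lam_2|^k$ if the roots are distinct.

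\begin{proof}[Proof of Theorem~\ref{T-Next}]
Let $n$ be large and $s=s(n)$. An $n$-good tuple has norm $\ll n/\lam^s$, so
\begin{equation}\label{E-Err}
E(n)\ll n\lam^{-s}\|g_s\|=n\big(|\lam_2|/\lam\big)^{s+o(s)}.
\end{equation}
Since $s\ge t(n)$, this is at most $n^{\eta+o(1)}$.

For the lower bounds, fix $\epsilon>0$ and put $Z=N^{\eta-\epsilon}$. By Lemma~\ref{L-Typ}(a) we need only consider $n\le N$ for which $k=s(n)$ is within $\sqrt{\log N}$ of $t(N)$. For such $k$,
\[
\lam^k=N^{\sigma+o(1)},\qquad \|g_k\|/\lam^k=N^{\eta-1+o(1)}.
\]
Choose a coordinate $i$ with $|g_{k,i}|=\|g_k\|$, and let $y=\lfloor2Z/\|g_k\|\rfloor+1$. Then
\begin{equation}\label{E-Few}
y\lam^k\le N^{1-\epsilon+o(1)}+N^{\sigma+o(1)} .
\end{equation}
Increasing $a_i$ by a positive multiple of $y$ changes $g_k\cdot a$ by more than $2Z$. So two different integers with $s(n)=k$ and $E(n)\le Z$ cannot be congruent modulo $yf_{k,i}$. There are thus $O(y\lam^k)$ of them, and by \eqref{E-Few} their total over all our $k$ is $o(N)$.

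If the recurrence is balanced, we count tuples instead. Once the coordinates other than $a_i$ are fixed, at most $y$ values of $a_i$ give $|g_k\cdot a|\le Z$. So the number of positive tuples with $w_k(a)\le N$ and $|g_k\cdot a|\le Z$ is
\[
\ll y(N/\lam^k)^{r-1}=y\lam^kN^{o(1)},
\]
where we used $\sigma=1-1/r$. The total is again $o(N)$, which completes the first part.

For the second part, note that $\eta\log\Theta=\log(\Theta|\lam_2|/\lam)$, while
\[
\Theta\ge\lam^{r/(r-1)},\qquad|\lam_2|\ge(\al_0/\lam)^{1/(r-1)}.
\]
Hence $\eta\ge0$, and equality requires $\al_0=1$ and $|\lam_2|=\cdots=|\lam_r|<1$. In that case $P$ is irreducible, since each of its factors has a root of absolute value at least $1$.

A familiar Galois argument now applies. If $r\ge4$, the $r-1$ small roots include a non-real root $z$ and a root $z'\notin\{z,\bar z\}$. Applying an automorphism that sends $z$ to $\lam$ to the relation $z\bar z=z'\overline{z'}$ gives $\lam|\lam_2|=|\lam_2|^2$, which is false. If $r=3$ and the roots are real, then $\lam_2=-\lam_3$ and $\lam$ is rational, which is also false. Only the two cases in the statement remain.

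In these cases $A^{1-k}$ is an integer matrix of norm $\ll|\lam_2|^{-k}=\lam^{k/(r-1)}$, and it maps $\Lambda_1$ onto $\Lambda_k$. With \eqref{E-Prod}, this shows that
\begin{equation}\label{E-Round}
\mu_1(k)\asymp\mu_{r-1}(k)\asymp|\lam_2|^{-k}.
\end{equation}
Thus $T_k\asymp(\lam/|\lam_2|)^k$ and $\eta=0$. Since $n<T_{s+1}$, the first bound in \eqref{E-Err} gives $E(n)\ll1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-Stanley}]
The case $\eta>0$ follows from Theorem~\ref{T-Next}, so let $\eta=0$. Put $Y_k=|\lam_2|^{-k}$ and $N_k=\lam^kY_k=Y_k^r$. The vectors $f_k/\lam^k$ converge to a positive vector $f$, and along a subsequence $Y_kg_k$ converges to a nonzero vector $g$. Let $x^+$ and $-x^-$ be the largest and smallest of the coordinatewise ratios of $g$ to $f$. Both $x^+$ and $x^-$ are positive, because $g$ is orthogonal to a positive vector.

We claim that the subsequence can be chosen so that $x^+\ne x^-$. For $r=2$ this holds because $f$ and $g$ are proportional to $(1,\lam)$ and $(-\lam,1)$. For $r=3$, the number $\lam_2/|\lam_2|$ is not a root of unity, as a relation $\lam_2^j=\lam_3^j$ would have a conjugate involving $\lam$. So $g$ can be $\mathrm{Re}(\zeta z)$ for any $|\zeta|=1$, where $z$ is a fixed left eigenvector of $A$ for $\lam_2$. Since $f,z,\bar z$ are independent, the coordinatewise ratios of $z$ to $f$ are the vertices of a nondegenerate triangle in $\mathbb C$. A triangle is not symmetric about the origin, so neither is one of its projections, and the claim follows.

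Suppose that $x^+>x^-$; the other case is symmetric. Choose a positive real vector $b$ with $g\cdot b>x^-f\cdot b$, and scale it so that
\[
\tfrac12<g\cdot b<1-x^-f\cdot b .
\]
Let $k$ be large in our subsequence, let $a\in\Z^r$ have $a/Y_k$ in a small fixed ball around $b$, and let $n=w_k(a)$. The integer closest to $\lam n$ is then $w_{k+1}(a)-1$, and it is less than $\lam n-x^-n/N_k-c$ for a fixed $c>0$. But every walk with $w_k=n$ has
\[
w_{k+1}\ge\lam n-(x^-+o(1))\,n/N_k .
\]
Any $n$-slow walk can be shortened to one with $w_k=n$, so $n$ does not have Stanley's property. There are $\gg N_k$ choices of $a$, they all give $n\ll N_k$, and by \eqref{E-Round} each $n$ arises $O(1)$ times. So the failures have positive upper density.
\end{proof}

\section{Congenial Recurrences}\label{S-Cong}
We begin with a criterion that is valid in all orders.

\begin{lem}\label{L-Crit}
The following are equivalent.
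\begin{itemize}
\item[(a)] The recurrence is congenial.
\item[(b)] $s(n)\ge(1-\frac1r)\log_\lam n-O(1)$ for all $n$.
\item[(c)] $\mu_1(k)\gg\lam^{k/(r-1)}$ for all $k\ge1$.
\end{itemize}
\end{lem}
\begin{proof}
We show that each statement is equivalent to the boundedness of $M(N)$. If $M$ is bounded, then (a) follows from Lemma~\ref{L-Typ}(b), and (b) follows from $s(n)\ge t(n)$. Conversely, Lemma~\ref{L-Typ} with a large fixed $j$ provides an $n\in(N/2,N]$ with $p(n)\gg M(N)$ and $s(n)\le t(N)+j$. So either of (a) and (b) makes $M$ bounded.

Finally, $T_{t(N)}\asymp N$ and $t(T_k)=k+O(1)$ by Lemma~\ref{L-T}(c). Hence $M$ is bounded if and only if $T_k\ll\lam^{kr/(r-1)}$, that is, $\mu_{r-1}(k)\ll\lam^{k/(r-1)}$. By \eqref{E-Prod} this is equivalent to (c).
\end{proof}

For an algebraic number $\xi$, let $\|\xi\|$ be the largest absolute value of its conjugates. For a cubic field $L$, let $\Gamma_L$ be the set of its nonzero algebraic integers of trace zero.

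\begin{lem}\label{L-Bad}
Let $\theta$ be a real cubic irrational, let $L=\Q(\theta)$, and let $\tau>1$. Then $\theta$ has bounded partial quotients if and only if
\[
\inf_{k\ge1,\ \xi\in\Gamma_L}\max\{\tau^k|\xi|,\ \tau^{-k}\|\xi\|\}>0 .
\]
\end{lem}
\begin{proof}
The set $\Gamma_L\cup\{0\}$ is a lattice of rank two, so it has the form $\xi_0(\Z+\theta'\Z)$ with $\theta'\in L$ irrational. For $\xi=\xi_0(x+y\theta')$, the quantity $\|\xi\|$ is comparable to $\max\{|x|,|y|\}$. Thus $|\xi|\,\|\xi\|$ is bounded away from zero on $\Gamma_L$ exactly when $\theta'$ is badly approximable. The numbers $1,\theta,\theta',\theta\theta'$ are dependent over $\Q$, so $\theta$ and $\theta'$ differ by a rational M\"obius transformation. Such maps preserve bad approximability, which is equivalent to having bounded partial quotients.

It remains to compare the two infima. The square of the displayed maximum is at least $|\xi|\,\|\xi\|$, which gives one direction. Conversely, suppose that the maximum is always at least $c$, where $0<c\le1$. Given $\xi$, take the least $k$ with $\tau^{-k}\|\xi\|<c$. Then $k\ge1$, and $|\xi|\ge c\tau^{-k}\ge c^2/(\tau\|\xi\|)$.
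\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Cong}]
First let $P=(x+1)Q$. For $a\in\Z^r$ we have
\[
w_j(a)=\Tr(\gamma\lam^j)+(-1)^jb,
\]
where $\gamma\in\Q(\lam)$ and $b\in\Q$ depend linearly on $a$. In particular $\gamma$ has bounded denominator, and $\|\gamma\|,|b|\ll\|a\|$. If $a\in\Lambda_k$ is nonzero, then $\gamma\ne0$. The other conjugates of $\lam$ lie in the closed unit disk, so $|\gamma|\lam^k\ll\|a\|$. Taking the norm of $\gamma$ gives $1\ll\|a\|^{r-1}\lam^{-k}$, and Lemma~\ref{L-Crit} applies.

Now let $P$ be an irreducible cubic with $\al_0\mid\al_1^2$, and let $L=\Q(\lam_3)$. Up to scaling, the nonzero rational solutions with $w_k=0$ are $w_j=\Tr(\xi\lam_3^{j-k})$, where $\xi\in\Gamma_L$ is primitive. Let $\xi_i$ be the conjugate of $\xi$ corresponding to $\lam_i$. The starting tuple is the image of $(\xi_i\lam_i^{-k})_i$ under a fixed invertible matrix, so
\[
\mu_1(k)\asymp\min_\xi H^{(k)}(\xi_1,\xi_2,\xi_3).
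\]

At each finite place $v$, one root is a unit and the other two have absolute value $|\al_0|_v^{1/2}$. This is clear if $|\al_0|_v=1$. Otherwise $|\al_1|_v\le|\al_0|_v^{1/2}<1$ and $|\al_2|_v=1$, and it follows from the Newton polygon. Since $\sum\xi_i=0$, the maximum of the $|\xi_i|_v$ is attained at least twice. Therefore
\[
\max_i|\xi_i\lam_i^{-k}|_v=|\al_0|_v^{-k/2}\max_i|\xi_i|_v .
\]
As $\xi$ is primitive, the product of these factors over all finite places is $\asymp\al_0^{k/2}$. The infinite places together contribute $\max_i|\xi_i\lam_i^{-k}|$. Put $\tau=|\lam_2/\lam_3|^{1/2}$. Using $\al_0=\lam|\lam_2\lam_3|$ and $\sum\xi_i=0$, we obtain
\begin{equation}\label{E-Cubic}
\mu_1(k)\lam^{-k/2}\asymp\min_{\xi\in\Gamma_L}\max\{\tau^k|\xi|,\ \tau^{-k}\|\xi\|\}.
\end{equation}

If $\lam_3$ is non-real, then $\tau=1$ and the right side is at least $1$. If $\lam_3$ is real, then $\tau>1$, since $\lam_2=-\lam_3$ would make $\lam$ rational. Lemmas~\ref{L-Crit} and \ref{L-Bad} finish the proof.
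\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Hard}]
Let $L=\Q(\theta)$. By Lemma~\ref{L-Bad}, whether $\theta$ has bounded partial quotients depends only on $L\subset\mathbb R$.

Suppose first that $L$ is totally real. Choose an algebraic integer $\gamma=\gamma_3\in L$ whose vector of conjugates $(\gamma_1,\gamma_2,\gamma_3)$ points in a direction very close to $(1,-2,-4)$. Let $q_1,q_2,q_3\in\Z[y]$ be the elementary symmetric functions of the three numbers $z_i=1+y\gamma_i$. The $\gamma_i$ are distinct, so $q_2$ and $q_3$ have no common root, and the ideal they generate contains a positive integer $D$. Take $y$ to be a large multiple of $D$. Then $q_3\equiv1\pmod D$, so the integers $q_2$ and $q_3$ are coprime. By our choice of direction, $q_1<0$ and $q_2,q_3>0$. Hence
\[
P(x)=\prod_i\Big(x-\frac{q_3}{z_i}\Big)=x^3-q_2x^2+q_1q_3x-q_3^2
\]
defines an admissible recurrence with $\al_0\mid\al_1^2$. Its root of least absolute value is $q_3/z_3$, which generates $L$, and Theorem~\ref{T-Cong} applies.

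Now suppose that $L$ is not totally real. Let $\omega>1$ be a unit of $L$, with other conjugates $\omega^{-1/2}e^{\pm i\vartheta}$. Every positive power of $\omega$ generates $L$, so $\vartheta/\pi$ is irrational. After replacing $\omega$ by a power, we may assume that $\omega>2$ and that $\vartheta$ is so close to $\pi$ that $\cos4\vartheta\ge\frac12$ and $\cos5\vartheta\le-\frac12$.

Let $P$ be the product of the minimal polynomials of $\lam=\omega^5$ and $-\omega^{-4}$. Then $P=(x-\lam)R$, where
\[
R=(x+\omega^{-4})(x^2-2\omega^{-5/2}x\cos5\vartheta+\omega^{-5})(x^2+2\omega^2x\cos4\vartheta+\omega^4).
\]
In each factor the coefficients are positive, and each is at most $2\omega^2$ times the coefficient of the next higher power. So the coefficients of $R$ satisfy $0<R_{i-1}\le6\omega^2R_i$ for $1\le i\le5$. It follows that $\al_i=\omega^5R_i-R_{i-1}>0$ for these $i$, while $\al_0=1$. The recurrence is therefore admissible.

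Its rational solutions are
\[
w_j=\Tr(\gamma\omega^{5j})+(-1)^j\Tr(\delta\omega^{-4j})\qquad(\gamma,\delta\in L).
\]
The lattice of integer solutions is commensurable with the lattice of pairs of algebraic integers. By Lemma~\ref{L-Crit}, the recurrence is congenial if and only if every nonzero such pair with $w_k=0$ satisfies
\[
B:=\max\{\|\gamma\|,\|\delta\|\}\gg\omega^k .
\]
If $\gamma\ne0$, this always holds. Indeed, $w_k=0$ gives $|\gamma|\omega^{5k}\ll B\omega^{2k}$, and taking the norm of $\gamma$ gives $1\ll B^3\omega^{-3k}$. If $\gamma=0$, then $\xi=\delta\omega^{-4k}$ ranges over $\Gamma_L$, and
\[
B\omega^{-k}=\max\{\omega^{3k}|\xi|,\ \omega^{-3k}\|\xi\|\}.
\]
The result follows from Lemma~\ref{L-Bad} with $\tau=\omega^3$.
\end{proof}

\section{Concluding Remarks}\label{S-Con}
The error term in Theorem~\ref{T-Count} is ineffective, because it comes from the Subspace Theorem. Some input of this depth is unavoidable: by \eqref{E-Cubic}, Corollary~\ref{C-Prim} for the totally real cubics of Theorem~\ref{T-Cong} amounts to Roth's theorem for $\lam_3$. Likewise, by Lemma~\ref{L-Crit}, replacing the error in $t(N)$ by $O(1)$ for one of these recurrences would produce a cubic irrational with bounded partial quotients.

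We have not given an unconditional list of the congenial recurrences, and Theorem~\ref{T-Hard} shows what such a list would have to decide. The usual expectation that algebraic numbers behave like random ones suggests the following answer for irreducible cubics. Theorem~\ref{T-Cong} proves one direction.

\begin{conj}
An admissible recurrence with $P$ an irreducible cubic is congenial if and only if $P$ has non-real roots and $\al_0\mid\al_1^2$.
\end{conj}

Our congenial recurrences of higher order are all reducible.

\begin{quest}
Is there a congenial recurrence of order at least four with $P$ irreducible?
\end{quest}

Finally, an unbalanced recurrence has a power of $n$ slow walks to choose from, and Corollary~\ref{C-Stanley} says nothing about the best of them.

\begin{quest}
Is there an unbalanced recurrence for which almost all $n$ have Stanley's property?
\end{quest}

\end{document}
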